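\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{Geometric invariant theory for quasireductive supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14L24, 17B10; Secondary 14M30, 13A50}

\begin{abstract}
We show that an action of a quasireductive supergroup on an affine supervariety has a good quotient if and only if no non-zero odd element with semisimple square vanishes at a point. For the classical supergroups acting on tensors, where this condition usually fails, we describe the whole spectrum of the ring of invariants and prove a Nullstellensatz and a Hilbert--Mumford criterion.
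\end{abstract}

\maketitle

\section{Introduction}

When a reductive group acts on an affine variety, the invariants are finitely generated and the points of their spectrum are the closed orbits. The proofs use the Reynolds operator. A supergroup rarely has such an operator: the only new simple examples are $OSP(1,2n)$.

The natural class to work with is that of quasireductive supergroups, that is, supergroups with reductive even part. Their structure and representations were studied by Serganova \cite{S}. But already the invariants of $GL(1,1)$ on its Lie superalgebra are not finitely generated and do not separate closed orbits. Quotients have been constructed for homogeneous spaces and certain free actions \cite{MZ,MT,MO}, or by using only the even subgroup \cite{AD}; see also \cite{QRT}.

We determine how much of the classical theory survives for an arbitrary quasireductive supergroup $G$. Call an odd element of its Lie superalgebra {\it homological} if its square is semisimple. We prove that the following properties of an affine $G$-variety $X$ are equivalent (Theorems \ref{criterion} and \ref{hilbert}):
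\begin{itemize}
\item no non-zero homological element vanishes at a point of $X$;
\item $X$ has a good quotient;
\item $\F[X\times W]^G$ is finitely generated for every finite-dimensional $G$-module $W$.
\end{itemize}
Every affine $G$-variety has a canonical open subset, the tame locus, on which the theorems of Hilbert, Mumford and Luna hold.

Many basic actions are not tame, among them conjugation of tuples of matrices. For $GL(m,n)$, $OSP(m,2n)$, $Q(n)$ and $P(n)$ acting on any space of tensors we describe the full quotient nevertheless (Theorem \ref{strata}). It is glued from finitely many superschemes of finite type, the quotients of the tame loci for smaller supergroups of the same series. Its points are found by an odd version of the Hilbert--Mumford procedure. A description of this kind was known for adjoint actions \cite{SV,Mu}. It cannot hold for all $X$ (Example \ref{wild}), and we leave open which other representations admit one.

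\section{Preliminaries}

The field $\F$ is algebraically closed of characteristic zero. Throughout, $G$ is a quasireductive supergroup, possibly disconnected, with Lie superalgebra $\g$. Modules are rational and may be infinite-dimensional. The space $\Hom_G(M,N)$ includes maps of both parities. We call $G$ {\it linearly reductive} if all its modules are semisimple.

Put
$$I=\F[G/G_0]=\Hom_{U(\g_0)}(U(\g),\F).$$
This is a finite-dimensional $G$-algebra, and Frobenius reciprocity gives
\begin{equation}\label{frob}
(I\otimes M)^G\simeq M^{G_0}.
\end{equation}
By \cite[Lemma 9.4]{S}, whose proof does not use connectedness, induction and coinduction from $G_0$ to $G$ agree up to a twist by a character. Hence projective and injective $G$-modules coincide, and $I$ is projective. The tensor product of a projective module with any module is projective.

An element $x\in\g_1$ is {\it homological} if $x^2=\frac12[x,x]$ is a semisimple element of $\operatorname{Lie}(G_0)$. Then $x$ is a differential on $\operatorname{Ker}x^2\subset M$. Denote its cohomology by $M_x$. The Duflo--Serganova functor $M\mapsto M_x$ is symmetric monoidal, see \cite{GHSS,SSV}.

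If $x\neq0$, this functor kills projective modules. Indeed, filter a module induced from a $G_0$-module $N$ by the PBW degree. The associated graded complex is the $x^2$-invariant part of $\Lambda(\g_1)\otimes N$ with differential $x\wedge\cdot\,$, and it is acyclic.

The next statement is due to Sherman \cite{Sh}. We recall how it follows from the structure theory.

\begin{lemma}\label{linred}
$G$ is linearly reductive if and only if $\g$ has no non-zero homological elements.
\end{lemma}

\begin{proof}
If $x\neq0$ is homological, then $\F_x\neq0$, so the trivial module is not projective.

Suppose there is no such $x$. An odd element with central square is homological. So $Z(\g)$ is even, and $\g/Z(\g)$ has no non-zero odd element of square zero. By \cite[Theorem 6.9]{S} and Kac's classification, every minimal ideal of $\g/Z(\g)$ is then a simple Lie algebra or $\mathfrak{osp}(1,2n)$. These have no outer derivations and no non-trivial central extensions. Hence $\g$ is the direct sum of a reductive Lie algebra and several $\mathfrak{osp}(1,2n_i)$, and $G$ is linearly reductive by \cite{DH}.
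\end{proof}

An {\it affine $G$-variety} is $X=\Spec A$, where $A$ is a finitely generated supercommutative algebra on which $G$ acts by automorphisms. We do not impose any reducedness. An {\it $(A,G)$-module} is an $A$-module with a compatible action of $G$. Let $\mathfrak n\subset A$ be the ideal generated by the odd elements, and set
$$\bar A=A/\mathfrak n,\qquad X_0=\Spec\bar A,\qquad B=\bar A^{G_0}.$$
By a point we mean an $\F$-point, and by an orbit we mean a $G_0$-orbit of points.

We use classical invariant theory freely, see \cite{MFK,PV}. In particular, $A^{G_0}$ is finitely generated and maps onto $B$ with nilpotent kernel. The closure of any orbit contains a unique closed orbit, and the points of $X_0\git G_0=\Spec B$ are the closed orbits.

We say that $x\in\g$ {\it vanishes} at a point $p$ if $(xa)(p)=0$ for all $a\in A$. These elements form the Lie superalgebra of the stabilizer $G_p$.

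\begin{lemma}\label{orbit}
If the orbit of $p$ is closed, then $H=G_p$ is quasireductive and the map $A\to\F[G/H]=\F[G]^H$ is surjective.
\end{lemma}

\begin{proof}
The group $H_0$ is reductive by Matsushima's theorem. By \cite{MZ,MT}, $G/H$ is a smooth affine supervariety with underlying variety $G_0/H_0$ and tangent space $\g/\operatorname{Lie}(H)$ at the base point. The map $G/H\to X$ is a closed embedding on underlying varieties and is injective on tangent spaces. By Nakayama's lemma it is a closed embedding.
\end{proof}

Following \cite{Al}, we call an invariant affine morphism $\pi:U\to Y$ a {\it good quotient} if $\mathcal O_Y=(\pi_*\mathcal O_U)^G$ and the functor $M\mapsto(\pi_*M)^G$ is exact on equivariant quasi-coherent sheaves. For reductive groups the exactness is automatic.

\section{The Reynolds ideal}

For a $G$-module $M$ let
$$J(M)=\{\varphi(1)\mid\varphi\in\Hom_G(I,M)\}\subset M^G.$$
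We write $J=J(A)$ and call it the {\it Reynolds ideal}. It is modelled on the image of the transfer in modular invariant theory \cite{Fl}. Homological elements take the place of elements of order $p$, in line with the analogy between supergroups and finite groups developed in \cite{SSV}.

\begin{lemma}\label{basic}
(1) If $M$ is projective, then $J(M)=M^G$.

(2) A surjection $M\to N$ induces a surjection $J(M)\to J(N)$.

(3) $J$ is an ideal of $A^G$, and $J(A_f)=J_f$ for any even $f\in A^G$.

(4) Multiplication by $f\in J$ on an $(A,G)$-module $M$ factors through a projective $G$-module.
\end{lemma}

\begin{proof}
A projective module is injective, which gives (1). Since $I$ is projective and finite-dimensional, we get (2) and (3). If $f=\varphi(1)$, the map in (4) is the composition of $m\mapsto1\otimes m\in I\otimes M$ with $u\otimes m\mapsto\varphi(u)m$.
\end{proof}

\begin{lemma}\label{vanish}
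If a non-zero homological element $x$ vanishes at $p$, then $f(p)=0$ for all $f\in J$.
\end{lemma}

\begin{proof}
Since $I_x=0$, we have $1=xu$ for some $u\in I$. Hence $\varphi(1)=\pm x\varphi(u)$ vanishes at $p$.
\end{proof}

Let $p$ be a point, and let $q$ lie in the closed orbit contained in the closure of $G_0p$. We call $p$ {\it tame} if no non-zero homological element vanishes at $q$. By Lemmas \ref{linred} and \ref{orbit}, this means that $G_q$ is linearly reductive. We call $X$ tame if all its points are tame. The word is borrowed from \cite{AOV}.

\begin{theorem}\label{zeros}
A point $p$ is tame if and only if $f(p)\neq0$ for some $f\in J$.
\end{theorem}

\begin{proof}
Invariants are constant on orbit closures, so we may assume that the orbit of $p$ is closed. One implication is Lemma \ref{vanish}.

Conversely, let $H=G_p$ be linearly reductive. The trivial $H$-module is injective, so $\F[G]^H$ is an injective $G$-module. Therefore $1\in J(\F[G]^H)$. By Lemmas \ref{orbit} and \ref{basic}(2), this element lifts to some $f\in J$, and $f(p)=1$.
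\end{proof}

An ideal of $A^G$ without common zeros on $X$ need not be the unit ideal. For $J$ this cannot happen, by the following lemma.

\begin{lemma}\label{unit}
If $JA=A$, then every $(A,G)$-module is projective as a $G$-module.
\end{lemma}

\begin{proof}
Odd elements are nilpotent, so finitely many even elements of $J$ generate the unit ideal of $A$. We prove by induction on $s$ that $M$ is projective whenever
$$\operatorname{Ann}M+Af_1+\dots+Af_s=A$$
for some even $f_1,\dots,f_s\in J$. If $s=0$, then $M=0$.

Let $s>0$. The kernel $K$ and the cokernel of $f_s:M\to M$ are killed by $\operatorname{Ann}M+Af_s$, so they are projective by induction. As $K$ is also injective, $M=K\oplus M'$ over $G$. The embedding $f_s:M'\to M$ has projective cokernel, and so it has a left inverse. By Lemma \ref{basic}(4), the identity of $M'$ factors through a projective module. Hence $M'$ and $M$ are projective.
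\end{proof}

\begin{theorem}\label{criterion}
For an affine $G$-variety $X=\Spec A$ the following are equivalent.

(1) No non-zero homological element vanishes at a point of $X$.

(2) $X$ is tame.

(3) $1\in J$.

(4) $A$ is a projective $G$-module.

(5) The functor $M\mapsto M^G$ is exact on $(A,G)$-modules.

(6) $X$ has a good quotient.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $JA=A$ by Theorem \ref{zeros}. Lemma \ref{unit} now gives (4). It also gives (5), because every short exact sequence of $(A,G)$-modules splits over $G$.

Condition (4) implies (3) by Lemma \ref{basic}(1). If (5) holds, then the surjection $A\otimes I^*\to A$ is surjective on invariants. Its source is projective, so (3) holds again. Lemma \ref{vanish} shows that (3) implies (1). Thus (1)--(5) are equivalent.

Finally, (5) says that $X\to\Spec A^G$ is a good quotient. If $X$ has any good quotient, it is covered by affine $G$-varieties satisfying (5), and therefore (1) holds.
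\end{proof}

\section{Quotients of tame actions}

\subsection{Finite generation}

Hilbert's proof begins by replacing $X$ with a linear representation. We cannot do that, since a linear representation is never tame unless $G$ is linearly reductive. We compare $A^G$ with $A^{G_0}$ instead. Let $\bar C$ denote the image of $A^G$ in $B$.

\begin{lemma}\label{integral}
If $B$ is integral over $\bar C$, then $A^G$ is finitely generated.
\end{lemma}

\begin{proof}
This is the Artin--Tate argument. The kernel of $A^{G_0}\to B$ is nilpotent. So each of the finitely many even generators of $A^{G_0}$ satisfies a monic equation with even coefficients in $A^G$. Let $R$ be the algebra generated by these coefficients. The odd generators have square zero, so $A^{G_0}$ is a finite $R$-module. Then so is its submodule $A^G$.
\end{proof}

\begin{theorem}\label{finite}
Let $X$ be tame.

(1) The algebra $A^G$ is finitely generated, and $M^G$ is a finite $A^G$-module for every finitely generated $(A,G)$-module $M$.

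(2) The morphism $X_0\git G_0\to\Spec A^G$ is a finite homeomorphism. In particular, the points of $\Spec A^G$ are the closed orbits.

(3) For every $(A,G)$-module $M$ and every $A^G$-algebra $R$ with trivial $G$-action, $(M\otimes_{A^G}R)^G=M^G\otimes_{A^G}R$.
\end{theorem}

\begin{proof}
Let $M$ be finitely generated, and let $N\subset M^G$ be an $A^G$-submodule. Taking invariants in the surjection $A\otimes N\to AN$, we get $(AN)^G=N$. Since $M$ is a Noetherian $A$-module, $M^G$ is a Noetherian $A^G$-module.

Apply this to $M=I\otimes A$. By (\ref{frob}), $A^{G_0}$ is a Noetherian $A^G$-module. Hence $B$ is finite over $\bar C$, and (1) follows from Lemma \ref{integral}.

The map $A^G\to B$ is finite with nilpotent kernel, so the morphism in (2) is finite and surjective. Let $p$ and $q$ lie in different closed orbits. By Lemma \ref{orbit} and the Chinese remainder theorem, $A$ maps onto $\F[G/G_p]\times\F[G/G_q]$. The invariant $(1,0)$ lifts to $A^G$. So the morphism is bijective on points, and (2) follows.

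For (3), choose a free presentation of $R$ as an $A^G$-module and use exactness.
\end{proof}

\begin{example}
The homeomorphism need not be an isomorphism on reduced schemes. Let $G$ be the identity component of $OSP(1,2)$ and let $X$ be its standard module, with invariant form $t^2+\theta_1\theta_2$. The invariants are the polynomials $a(t)+\frac{a'(t)}{2t}\theta_1\theta_2$ with $a'(0)=0$. Thus $A^G\simeq\F[t^2,t^3]$, while $B=\F[t]$.
\end{example}

\subsection{The tame locus}

Now let $X$ be arbitrary. By Theorem \ref{zeros}, its tame points form an open subset $X^t$. Let $Y^t\subset\Spec A^G$ be the complement of the closed subset defined by $J$.

\begin{theorem}\label{locus}
The superscheme $Y^t$ is of finite type, and $X^t\to Y^t$ is a good quotient. It is homeomorphic to the open subset of $X_0\git G_0$ formed by the closed tame orbits. Among the preimages of open subsets of $X_0\git G_0$, the set $X^t$ is the largest one with a good quotient.
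\end{theorem}

\begin{proof}
For even $f\in J$, the affine $G$-variety $X_f$ is tame by Lemma \ref{basic}(3), and $(A_f)^G=(A^G)_f$. Finitely many $X_f$ cover $X^t$, and each maps onto $\Spec(A^G)_f$. So the first two statements follow from Theorems \ref{criterion} and \ref{finite}.

Let $U$ be a $G$-stable open subset with a good quotient. Applying Theorem \ref{criterion} over an affine cover of the quotient, we see that $U$ contains no zero of a non-zero homological element. If $U$ is a preimage as in the statement, it contains the closures of its orbits. Hence $U\subset X^t$.
\end{proof}

\begin{corollary}
Let $A$ be graded by the non-negative integers, with $\F$ in degree zero, and let $G$ preserve the grading. Let $U\subset\Proj A$ be the set represented by the tame points of $X$ outside the nullcone of $G_0$. Then $U$ is open and has a good quotient of finite type. This quotient is an open subscheme of $\Proj A^G$ and is homeomorphic to an open subset of Mumford's quotient $\Proj B$.
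\end{corollary}

\begin{proof}
We claim that $U$ is the locus where some homogeneous $f\in J$ of positive degree is non-zero. If $G$ is not linearly reductive, the graded ideal $J$ lies in positive degrees by Lemma \ref{vanish}, and the claim follows from Theorem \ref{zeros}. If $G$ is linearly reductive, then $J=A^G$, and the claim follows from Theorem \ref{finite}(2).

For such an $f$, the degree zero part of $A_f$ is a direct summand of a projective $G$-module. So it is the ring of a tame affine $G$-variety, and Theorem \ref{finite} applies to each of these charts.
\end{proof}

\subsection{Slices}

With Theorem \ref{finite} in hand, Luna's theorem \cite{Lu} can be proved by the usual comparison of completions.

\begin{theorem}
Let $p$ be a tame point with closed orbit, and let $H=G_p$. There is a locally closed affine $H$-stable subscheme $S\subset X$ containing $p$ such that
$$G\times_HS\simeq X\times_{\Spec A^G}\Spec\F[S]^H.$$
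The map $\Spec\F[S]^H\to\Spec A^G$ induces an isomorphism of completed local rings at the image of $p$.
\end{theorem}

\begin{proof}
Replacing $X$ by some $X_f$, we may assume that $X$ is tame. Embed $X$ as a closed $G$-stable subscheme of a finite-dimensional $G$-module $W$. Choose an $H$-stable complement $N$ to $\g p$ in $W$, and put $S=X\cap(p+N)$.

Let $X'=G\times_HS=\Spec A'$. The algebra $A'$ is finitely generated, by Theorem \ref{finite} for $H$. The variety $X'$ is tame because it maps to $X$. Write $C=A^G$ and $C'=A'^G=\F[S]^H$.

The map $G\times_H(p+N)\to W$ is \'etale along $G/H$, as one sees on tangent spaces, and $X'\to X$ is its base change. Let $\mathfrak a\subset A$ and $\mathfrak a'\subset A'$ be the ideals of $G/H$. Then $A/\mathfrak a^n\simeq A'/\mathfrak a'^n$ for all $n$.

Let $M$ be a finitely generated $(A,G)$-module, and let $\mathfrak m=\mathfrak a^G$. Apply Theorem \ref{finite}(1) to the Rees algebra $\bigoplus\mathfrak a^n$ and its module $\bigoplus\mathfrak a^nM$. It follows that the filtration $(\mathfrak a^nM)^G$ defines the $\mathfrak m$-adic topology on $M^G$. So the completion of $M^G$ is $\varprojlim(M/\mathfrak a^nM)^G$. The same holds over $A'$.

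Consequently, for every finite-dimensional $G$-module $L$, the map $(L\otimes A)^G\to(L\otimes A')^G$ becomes bijective after completion. The case $L=\F$ gives the statement on local rings.

Put $A''=A\otimes_CC'$. By Theorem \ref{finite}, $(L\otimes A'')^G\to(L\otimes A')^G$ is a map of finite $C'$-modules, and it is bijective after completion at $p$. So it is bijective after inverting some even $c\in C'$ with $c(p)\neq0$. Take $L$ dual to a finite-dimensional submodule generating the algebra $A'$. Then $A''\to A'$ is surjective after such a localization. Next take $L$ dual to a finite-dimensional submodule generating its kernel. The kernel vanishes after a further localization. Shrinking $S$ accordingly completes the proof.
\end{proof}

\section{On the failure of finite generation}

Choose a basis $x_1,\dots,x_d$ of $\g_1$. Let $\mathfrak d\subset\bar A$ be the ideal generated by the determinants $\det(x_i\theta_j)$, where $\theta_1,\dots,\theta_d\in A_1$. Its zeros are the points whose stabilizer has a non-zero odd part.

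For $\mathfrak{gl}(m,n)$ it is classical that every $S_m\times S_n$-symmetric polynomial divisible by $\prod(s_i-t_j)$ is supersymmetric. The next lemma is a version of this fact for all actions. The operator $u$ in its proof is the one behind Gorelik's ghost centre \cite{Go}.

\begin{lemma}\label{conductor}
The ideal $\mathfrak d^{G_0}$ of $B$ lies in the image of $J$.
\end{lemma}

\begin{proof}
Each $x_i$ maps $\mathfrak n^j$ to $\mathfrak n^{j-1}$, and $\g_0$ preserves $\mathfrak n^j$. It follows that
$$\delta:\mathfrak n^d\to\bar A,\qquad\delta(\omega)=x_1\cdots x_d\,\omega\bmod\mathfrak n,$$
is $A$-linear and has image $\mathfrak d$. It is $G_0$-equivariant up to the character $\chi$ of $\Lambda^d(\g_1)$. Since $G_0$ is reductive, any $b\in\mathfrak d^{G_0}$ equals $\delta(\omega)$ for some $\omega$ transforming by $\chi^{-1}$.

Let $e\in I$ be the functional which takes the coefficient of $x_1\cdots x_d$ in the PBW basis. By \cite[Lemma 9.4]{S}, $I$ is induced from the $G_0$-module $\F e\simeq\chi^{-1}$. So there is a $G$-map $\varphi:I\to A$ with $\varphi(e)=\omega$. Also $1=ue$, where $u$ is a linear combination of ordered monomials in the $x_i$. Evaluating both sides at $1\in U(\g)$ shows that $x_1\cdots x_d$ has coefficient $\pm1$ in $u$. The shorter monomials map $\omega$ into $\mathfrak n$. Hence $\varphi(1)=\pm u\omega\in J$ has image $\pm b$.
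\end{proof}

\begin{corollary}\label{fgtest}
Suppose that $B$ is a domain and that some closed orbit has a purely even stabilizer. Then $A^G$ is finitely generated if and only if $B$ is integral over $\bar C$.
\end{corollary}

\begin{proof}
One direction is Lemma \ref{integral}. For the other, note that the zero set of $\mathfrak d$ misses a closed orbit. So there is a non-zero $b\in\mathfrak d^{G_0}$, and $bB\subset\bar C$ by Lemma \ref{conductor}. If $\bar C$ is Noetherian, then $B\simeq bB$ is a finite $\bar C$-module.
\end{proof}

\begin{theorem}\label{hilbert}
An affine $G$-variety $X$ is tame if and only if $\F[X\times W]^G$ is finitely generated for every finite-dimensional $G$-module $W$. In particular, Hilbert's finiteness theorem holds for all representations of $G$ only if $G$ is linearly reductive.
\end{theorem}

\begin{proof}
If $X$ is tame, so is $X\times W$, and Theorem \ref{finite} applies.

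Suppose $X$ is not tame. Choose a point $p$ with closed orbit and a non-zero homological element $x$ vanishing at $p$. Put $H=G_p$ and $Z=G/H$. Embed $G$ as a closed $G$-stable subscheme in a finite-dimensional module $W'$, and let
$$W=I\oplus(I\otimes W').$$
This module is projective, and hence so is $S^j(W^*)$ for all $j>0$.

Grade $\F[X\times W]$ by the degree on $W$. The surjection $\F[X\times W]\to\F[Z\times W]$ splits over $G$ in positive degrees, and $\F[Z]^G=\F$. So it is surjective on invariants. It is therefore enough to treat the case $X=Z$.

We check the hypotheses of Corollary \ref{fgtest} for $Z\times W$. Its ring $B$ is the domain $\F[W_0]^{H_0}$. If $w\in1\otimes W'$ is the image of the identity of $G$, then $(p,w)$ has a closed orbit and a trivial stabilizer.

Now consider the line $\ell=\{p\}\times\F\cdot1$, where $1$ lies in the first summand $I$. The element $x$ vanishes at every point of $\ell$. Invariants of positive degree lie in the Reynolds ideal by Lemma \ref{basic}(1). So all invariants are constant on $\ell$, by Lemma \ref{vanish}. On the other hand, there is a $G_0$-invariant linear function on $W_0$ which is not constant on $\ell$. It cannot be integral over $\bar C$, and the invariants are not finitely generated.
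\end{proof}

\begin{example}\label{wild}
Outside the tame locus no general description of the quotient can be expected. Let $\partial$ be any derivation of a finitely generated commutative algebra $R$, and let $\theta$ be an odd variable. The operator $\theta\partial$ defines an action of the odd additive supergroup on $A=R\oplus\theta R$, and
$$A^G=\operatorname{Ker}\partial\oplus\theta R.$$
So every ring of constants of a derivation occurs modulo nilpotents. If $R=\F[SL(2)]$ and $\partial$ comes from a unipotent subgroup, then $\operatorname{Ker}\partial$ is a polynomial ring in two variables. Its maximal ideal at the origin has no zeros on $X$.
\end{example}

\section{Tensor representations of the classical supergroups}

\subsection{Reduction of tensors}

From now on $G$ is one of $GL(m,n)$, $OSP(m,2n)$, $Q(n)$, $P(n)$, and $V$ is its standard module. Here $OSP$ is the full orthosymplectic supergroup, with even part $O(m)\times Sp(2n)$. Thus $G$ is the supergroup of automorphisms of $V$ with, respectively, no additional structure, an even non-degenerate symmetric form, an odd involution, or an odd non-degenerate symmetric form.

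Let $G^{(k)}$ denote
$$GL(m-k,n-k),\quad OSP(m-2k,2n-2k),\quad Q(n-k),\quad P(n-k)$$
in the four cases, with standard module $V^{(k)}$. Here $0\leq k\leq r$, where $r$ is the largest integer for which these are defined.

A {\it tensor module} is a direct summand of a finite direct sum of modules $V^{\otimes a}\otimes(V^*)^{\otimes b}$ and their parity shifts. The adjoint module and all Schur functors of $V$ are examples.

We need the first fundamental theorem of invariant theory. It states that the $G$-maps between the modules $V^{\otimes a}\otimes(V^*)^{\otimes b}$ are spanned by {\it diagram maps}. These are the maps obtained by composition and tensor product from the identity, the symmetry, evaluation, coevaluation, and the structure tensor and its inverse. See \cite{Se,BR} for $GL$ and $Q$, and \cite{DLZ} for $OSP$ and $P$.

\begin{lemma}\label{functor}
(1) Let $x\neq0$ be homological. Then $V_x$, with the induced structure, is isomorphic to $V^{(k)}$ for some $1\leq k\leq r$. We call $k$ the rank of $x$.

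(2) If $r\geq1$, there is an element $x$ of rank one. It defines a full symmetric monoidal functor $D:M\mapsto M_x$ from tensor $G$-modules to tensor $G^{(1)}$-modules.

(3) If $x$ has rank $k$, then on tensor modules $M\mapsto M_x$ is isomorphic to the $k$-fold iterate $D^k$.
\end{lemma}

\begin{proof}
A symmetric monoidal functor preserves superdimension, and it takes the structure on $V$ to a structure of the same kind. Since $x$ acts non-trivially on $V$, the space $V_x$ is smaller than $V$. This gives (1).

For an element of rank one, take an isotropic root vector for $GL$ and $OSP$. For $Q(n)$, take an odd matrix whose off-diagonal blocks are an idempotent of rank one. For $P(n)$, take an odd matrix whose only non-zero block is symmetric of rank one.

For any $x$ of rank $k$, the functor $M\mapsto M_x$ takes a diagram map for $V$ to the same diagram map for $V^{(k)}$. By the first fundamental theorem for $G$, this rule determines the functor on tensor powers and shows that it takes $G$-maps to $G^{(k)}$-maps. By the same theorem for $G^{(k)}$, the functor is full. All this passes to direct sums and summands, which proves (2) and (3).
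\end{proof}

In particular, $G^{(r)}$ has no non-zero homological elements. Note also that the identification $V_x\simeq V^{(k)}$ is unique up to the action of $G^{(k)}_0$.

Fix a tensor module $X$, regarded as an affine $G$-variety. Its points are the vectors $v\in X_0$, and an odd element $x$ vanishes at $v$ exactly when $xv=0$. Put
$$X^{(k)}=D^kX,\qquad C_k=\F[X^{(k)}]^{G^{(k)}}.$$
The modules $S^j(X^*)$ are tensor modules, and $D$ is full and symmetric monoidal. So it induces surjective homomorphisms of graded algebras
\begin{equation}\label{chain}
C_0\xrightarrow{\ D\ }C_1\xrightarrow{\ D\ }\cdots\xrightarrow{\ D\ }C_r.
\end{equation}

Let $x$ be homological of rank $k$, and let $v\in X_0$ satisfy $xv=0$. Denote by $\bar v\in X^{(k)}_0$ the cohomology class of $v$. Then
\begin{equation}\label{value}
f(v)=(D^kf)(\bar v)\qquad\text{for all }f\in C_0.
\end{equation}
Indeed, if $f$ has degree $j$, then $f(v)$ is a composition $\F\to X^{\otimes j}\to\F$ of maps commuting with $x$, and we may pass to cohomology.

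\begin{lemma}\label{radical}
If $r\geq1$, then the kernel of $D:C_0\to C_1$ has the same radical as $J$.
\end{lemma}

\begin{proof}
Since $I_x=0$, the kernel contains $J$. Conversely, let $f$ be an even element of the kernel. By (\ref{value}), $f$ vanishes at every point at which some non-zero homological element vanishes. So $X_f$ satisfies condition (1) of Theorem \ref{criterion}. Therefore $1\in J_f$, that is, a power of $f$ lies in $J$.
\end{proof}

For $GL$, $OSP$ and $P$, this lemma is closely related to Coulembier's classification of tensor ideals in Deligne categories \cite{Co}. We have not used that classification.

\subsection{The quotient}

\begin{theorem}\label{strata}
Let $X$ be a tensor module, and let $Y_k$ be the good quotient of the tame locus of $X^{(k)}$ by $G^{(k)}$. Then
$$\Spec\F[X]^G=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_r.$$
Each $Y_k$ is a locally closed subscheme of finite type, and each union $Y_k\cup\dots\cup Y_r$ is closed. The maximal ideals of $\F[X]^G$ have residue field $\F$. They are in bijection with the pairs $(k,O)$, where $O$ is a closed tame orbit in $X^{(k)}$.
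\end{theorem}

\begin{proof}
By (\ref{chain}), each $\Spec C_{k+1}$ is a closed subscheme of $\Spec C_k$. By Lemma \ref{radical} for $G^{(k)}$, its complement is the complement of the zero set of the Reynolds ideal. By Theorem \ref{locus}, this is $Y_k$. The variety $X^{(r)}$ is tame, so $\Spec C_r=Y_r$. This gives the decomposition.

Let $\mathfrak p$ be a prime of $C_0$ lying in $Y_k$. Then $C_0/\mathfrak p$ becomes finitely generated after inverting a non-zero element. Hence $\mathfrak p$ is an intersection of maximal ideals with residue field $\F$. In particular, every maximal ideal has residue field $\F$. So the maximal ideals are the $\F$-points of the $Y_k$, and these are described in Theorem \ref{locus}.
\end{proof}

Although $\F[X]^G$ is in general not Noetherian, it satisfies the Nullstellensatz. For adjoint actions see \cite{Mu}. A related realization of characters of invariant rings by algebraic structures, based on Deligne's theorem, appears in \cite{Me}.

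\begin{corollary}
Let $X$ be a tensor module, and let $\mathfrak a\subset\F[X]^G$ be an ideal.

(1) The ideal $\mathfrak a$ has the same radical as a finitely generated ideal.

(2) Every homomorphism $\F[X]^G\to\F$ is evaluation at a point of $X$.

(3) An invariant which vanishes at all common zeros of $\mathfrak a$ in $X_0$ has a power in $\mathfrak a$.
\end{corollary}

\begin{proof}
A finite union of Noetherian topological spaces is Noetherian, and (1) follows.

By Theorem \ref{strata}, a homomorphism to $\F$ is evaluation at a point of some $X^{(k)}$. Any point of $X^{(j+1)}$ is the class of a point of $X^{(j)}$ killed by an element of rank one. So (2) follows from (\ref{value}).

We saw in the proof of Theorem \ref{strata} that every prime is an intersection of maximal ideals. Thus (3) follows from (2).
\end{proof}

We can now say when two tensors have the same invariants. Consider the following operations on a point $v\in X^{(k)}_0$.

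\begin{itemize}
\item[(a)] Replace $v$ by $\lim_{t\to0}\lambda(t)v$, where $\lambda$ is a one-parameter subgroup of $G^{(k)}_0$ for which the limit exists.
\item[(b)] If $xv=0$ for a homological element $x$ of rank $l$, replace $v$ by its class $\bar v\in X^{(k+l)}_0$.
\end{itemize}

Call a point {\it minimal} if its orbit is closed and tame.

\begin{theorem}\label{HM}
Let $X$ be a tensor module.

(1) Every $v\in X_0$ can be brought to a minimal point by the operations (a) and (b). The index $k$ and the orbit of this point do not depend on any choices.

(2) Two points take the same values on all invariants if and only if they lead to the same minimal orbit.

(3) All invariants of positive degree vanish at $v$ if and only if $v$ can be brought to zero by the operations (a) and (b).
\end{theorem}

\begin{proof}
By the classical Hilbert--Mumford theorem, a single operation (a) takes $v$ into a closed orbit. If this orbit is not tame, an operation (b) is available, and it increases $k$. As $k\leq r$, the process stops at a minimal point.

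By (\ref{value}), neither operation changes the homomorphism $C_0\to\F$ defined by the point. By Theorem \ref{strata}, this homomorphism determines the minimal orbit. This proves (1) and (2). Statement (3) follows, because $0\in X^{(r)}_0$ is minimal and the maps (\ref{chain}) preserve degrees.
\end{proof}

\begin{corollary}
Suppose that a tensor module $X$ has a closed orbit with purely even stabilizer. Then $\F[X]^G$ is finitely generated if and only if every point which can be brought to zero by (a) and (b) can be brought to zero by (a) alone.
\end{corollary}

\begin{proof}
The graded algebra $B$ is integral over $\bar C$ exactly when their elements of positive degree have the same common zeros in $X_0$. Now apply Corollary \ref{fgtest} and Theorem \ref{HM}(3).
\end{proof}

\begin{example}
Let $G=GL(m,n)$ and $X=\End(V)^{\oplus s}$. The invariants are generated by supertraces of words in $s$ matrices, cf.\ \cite{Be}. A point of $X$ is a pair $(\rho_0,\rho_1)$ of representations of the free algebra on $s$ generators, of dimensions $m$ and $n$. By \cite{Ar}, its orbit is closed if and only if both representations are semisimple.

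The odd part of the stabilizer is $\Hom(\rho_0,\rho_1)\oplus\Hom(\rho_1,\rho_0)$. So a point is tame if and only if $\rho_0$ and $\rho_1$ have no common composition factor. On a closed orbit, operation (b) cancels common summands. Thus the maximal ideals of $\F[X]^G$ are the virtual representations $\rho_0-\rho_1$, and $Y_k$ consists of those which have dimensions $(m-k,n-k)$ after cancellation. For $s=1$ this is the known description of the spectrum of the algebra of supersymmetric polynomials \cite{SV,Mu}.
\end{example}

{\bf Problem.} Is the spectrum of $\F[X]^G$ a finite union of superschemes of finite type whenever $X$ is a semisimple module over a classical or exceptional quasireductive supergroup?

\end{document}
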